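\documentclass[10pt]{article}

\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\numberwithin{equation}{section}
\usepackage[left=3cm,right=2.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Zp{\mathbb{Z}^+}
\def\Pr{\mathbb{P}}
\def\E{\mathbb{E}}
\def\T{\mathsf{T}}
\def\F{\mathsf{F}}
\def\one{\mathbf{1}}

\title{The Collatz Conjecture under Arbitrarily Small Random Perturbations\\
and Divergence for the Perturbed $5x+1$ Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\T$ send an even positive integer $m$ to $\frac m2$ and an odd one to $\frac{3m+1}2$. Mark each positive integer independently with probability $\eta$, and add a fixed integer $d$ to $\T(m)$ whenever $m$ is marked. We prove that, however small $\eta>0$ is, for almost all $d$ (in the sense of natural density) the resulting map almost surely has finitely many cycles, and \emph{every} $m$ enters one of them within $O(\log m)$ steps. Its average total stopping time on $[1,x]$ is asymptotic to $2(\log\frac43)^{-1}\log x$, the value conjectured for $\T$ by Crandall and Shanks. Under the same perturbation, almost all orbits of the $5x+1$ map diverge. The proofs rest on a rigidity theorem: if $\delta$ is an irrational $2$-adic integer, then Haar measure is the only stationary measure for random compositions of $\T$ and $\T+\delta$, whatever the two positive probabilities are. The unperturbed conjectures remain open.
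\end{abstract}

\section{Introduction}

\subsection{Statement of the Main Result}

Write $\Zp=\{1,2,3,\dots\}$. For an odd integer $q\ge3$, the \textbf{$qx+1$ map} is
$$\T_q:\Zp\to\Zp;\ m\mapsto\begin{cases}\frac m2&\text{if $m$ is even,}\\ \frac{qm+1}2&\text{if $m$ is odd,}\end{cases}$$
and we put $\T=\T_3$. According to the \textbf{Collatz conjecture}, every orbit of $\T$ contains $1$. It is not known that all orbits of $\T$ are bounded, nor that $\T$ has finitely many cycles. For $q\ge5$ one expects almost all orbits to be unbounded, but this has not been proved for a single orbit. See \cite{LagOverview,KL} for surveys.

The strongest known theorems concern almost all starting values. Terras \cite{Terras} and Everett \cite{Everett} showed that almost every orbit of $\T$ falls below its starting value $m$. Inselmann \cite{Inselmann} followed almost every orbit down to $m^\epsilon$. Tao \cite{Tao} reached any bound that tends to infinity, in the sense of logarithmic density, and this has since been extended to natural density by Mazur and by Nashida (see the account in \cite[Section 1]{PT}). Such theorems leave room for exceptional orbits. The belief that there are none comes from stochastic models in which \emph{all} parities are replaced by coin flips, see \cite{LW,KL}.

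In this paper we keep the arithmetic of the map and show that an arbitrarily small amount of randomness is enough. For $0<\eta<1$, an \textbf{$\eta$-random set} is a set $A\subseteq\Zp$ that contains each positive integer independently with probability $\eta$. For $d\in\Zp$ we study the map
$$\F=\T_q+d\one_A:\Zp\to\Zp .$$
The set $A$ is chosen once, and all orbits are orbits of the same map $\F$. Our main result is:

\begin{thm}\label{main}
Suppose that $0<\eta<1$. Then there is a set $\mathcal D_{3,\eta}\subseteq\Zp$ of natural density $1$ with the following property. If $d\in\mathcal D_{3,\eta}$ and $A$ is an $\eta$-random set, then almost surely the map $\F=\T+d\one_A$ has only finitely many cycles, and the orbit of every $m\ge2$ enters one of them within $O(\log m)$ steps.
\end{thm}

The implied constant depends on $d$ and $A$. The set $\mathcal D_{3,\eta}$ is a union of residue classes modulo powers of $2$. For example, it contains $\sum_{i=0}^N2^{i^2}$ for all sufficiently large $N$.

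If $\eta=\frac12$ and $d$ is odd, then the parities along an orbit are fair coin flips until a value repeats, and the theorem is easy. Its content lies in small $\eta$. Each step then uses up one binary digit, while the perturbation supplies only about $\eta\log_2\frac1\eta$ bits. Nor is the perturbation designed to push orbits down: it is placed blindly, it leaves the multipliers $\frac12$ and $\frac32$ unchanged, and $\F\ge\T$. For comparison, Vasilyev \cite{Vasilyev} proves convergence of all orbits after turning the upward step into a downward one on selected residue classes, which make up $4.3\%$ of the integers.

The theorem has two limitations. It says nothing about $\eta=0$, and the admissible $d$ depend on $\eta$. For a prescribed shift such as $d=1$ we only obtain the weaker Theorem \ref{everyd} below.

\subsection{An Outline of the Proof of the Main Result}

The map $\T_q$ extends continuously to the ring $\Z_2$ of $2$-adic integers. Until it repeats a value, an orbit of $\F$ is distributed like the following Markov chain with $\delta=d$.

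\begin{defn}\label{chain}
Fix an odd $q\ge3$, a number $0<\eta<1$, and $\delta\in\Z_2$.
\begin{enumerate}
\item Let $\xi_0,\xi_1,\dots\in\{0,1\}$ be independent with $\Pr(\xi_k=1)=\eta$. The \textbf{random orbit} of $x\in\Z_2$ is given by $X_0=x$ and $X_{k+1}=\T_q(X_k)+\delta\xi_k$. We indicate the starting point by writing $\Pr_x$ and $\E_x$.
\item Let $p_k\in\{0,1\}$ be the \textbf{parity} of $X_k$, and put $J_k=\sum_{i<k}p_i$ and $M_k=q^{J_k}2^{-k}$.
\item A probability measure $\nu$ on $\Z_2$ is \textbf{stationary} if $X_1$ has law $\nu$ whenever $X_0$ has law $\nu$ and is independent of $\xi_0$.
\end{enumerate}
\end{defn}

Without the perturbation, $\T_q$ is conjugate to the full shift. It therefore has invariant measures with any prescribed frequency of odd steps, and ergodic theory gives no information about all orbits. The perturbation removes these measures.

\begin{thm}\label{rigidity}
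Suppose that $q\ge3$ is odd, $0<\eta<1$, and $\delta\in\Z_2\setminus\Q$. Then Haar measure is the only stationary measure.
\end{thm}

For $q=3$ the conclusion fails for every rational $\delta$ (Proposition \ref{rational}). The closest result known to us is due to Dayan, Ganguly and Weiss \cite{DGW}, who proved uniqueness of the stationary measure for expanding affine maps of tori whose translations satisfy an irrationality condition. Our maps are only piecewise affine, and the multiplier depends on the current point.

To prove Theorem \ref{rigidity}, we reverse time. The inverse branches of $\T_q$ and $\T_q+\delta$ are affine contractions of $\Z_2$. An exponential moment of the random orbit of $x$ equals the mass that a self-similar measure for these contractions gives to a small ball around $x$ (Lemma \ref{dictionary}). A statement about all starting points thus becomes an upper bound for the mass of all balls.

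On the real line, such bounds are provided by a theorem of Shmerkin \cite[Theorem 6.2]{Shmerkin}, which builds on work of Hochman \cite{Hochman}. We prove the $2$-adic version that we need in Theorem \ref{frostman}. The scheme of that proof, which plays smoothing under convolution against exponential separation, is theirs, and the use of high convolution powers follows \cite{Hochman}. In $\Z_2$ the inverse theorems can be replaced by two elementary arguments (Lemmas \ref{powers} and \ref{flatten}).

Theorem \ref{rigidity} implies that for some $h$ the expectation $\E_xJ_h$ is close to $\frac h2$ for all $x$. This property depends only on $\delta$ modulo $2^h$. Hence it passes from the irrational $\delta$ to almost all integers $d$ (Lemma \ref{goodshifts}). For such $d$, the probability that the random orbit of $m$ does not fall below $\sqrt m$ within $O(\log m)$ steps is $O(m^{-2})$, which is summable over $m$. Baker's theorem excludes repeated values on the way down, so the same bound holds for $\F$.

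\subsection{Applications of the Method}

For a map $\F$ as in Theorem \ref{main}, let the \textbf{total stopping time} $\tau(m)$ be the least $k\ge0$ such that $\F^k(m)$ lies on a cycle. Crandall and Shanks conjectured that the total stopping time of $\T$ has average $(2(\log\frac43)^{-1}+o(1))\log x$ on $[1,x]$, see \cite{Lag85}. Inselmann \cite{Inselmann} proved the lower bound, and he obtained the asymptotic under the hypothesis that all total stopping times are $O(\log m)$. For the perturbed map no hypothesis is needed.

\begin{thm}\label{average}
In the situation of Theorem \ref{main}, almost surely
$$\lim_{x\to\infty}\frac1{x\log x}\sum_{m\le x}\tau(m)=\frac2{\log\frac43}.$$
\end{thm}

Since Theorem \ref{rigidity} holds for every $q$, it also yields divergent orbits.

\begin{thm}\label{divergence}
Suppose that $q\ge5$ is odd and $0<\eta<1$. Then there is a set $\mathcal D_{q,\eta}\subseteq\Zp$ of natural density $1$ with the following property. For each $d\in\mathcal D_{q,\eta}$ there is $c>0$ such that, for an $\eta$-random set $A$, the map $\F=\T_q+d\one_A$ almost surely satisfies:
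\begin{enumerate}
\item only $O(x^{1-c})$ integers $m\le x$ have a bounded orbit,
\item every unbounded orbit tends to infinity exponentially fast,
\item there are only finitely many cycles.
\end{enumerate}
\end{thm}

If the shift is allowed to grow, which it may do arbitrarily slowly, then it is enough to perturb $\T$ on a set of density $0$.

\begin{thm}\label{densityzero}
Suppose that $d:\Zp\to\Zp$ satisfies $d(m)\le\sqrt m$, and that $d(m)$ converges in $\Z_2$ to an irrational number. Then there is a non-increasing function $\eta:\Zp\to(0,\frac12]$ tending to $0$ with the following property. Let $A$ contain each $m$ independently with probability $\eta(m)$. Then almost surely $A$ has natural density $0$, the map $m\mapsto\T(m)+d(m)\one_A(m)$ has finitely many cycles, and every orbit enters one of them.
\end{thm}

For $\T$ itself, not even exponentially growing orbits have been excluded. We exclude them for every odd shift and every $\eta$, and in particular for $\T+\one_A$.

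\begin{thm}\label{everyd}
Suppose that $d\in\Zp$ is odd, $0<\eta<1$, and $A$ is an $\eta$-random set. Then almost surely $\F=\T+d\one_A$ satisfies $\lim_{k\to\infty}\frac1k\log\F^k(m)=0$ for every $m\in\Zp$.
\end{thm}

\section{Equidistribution of the Random Orbits}

We use two classical results. The first is the Azuma--Hoeffding inequality \cite{Hoeffding}. If $W_1,\dots,W_n\in[0,1]$ are adapted to a filtration, and each has conditional expectation at most $b$ given the past, then
\begin{equation}\label{azuma}
\Pr\big(W_1+\dots+W_n\ge(b+\gamma)n\big)\le e^{-2\gamma^2n}\qquad(\gamma>0).
\end{equation}
The second is a special case of Baker's theorem \cite[Theorem 3.1]{Baker}. For each odd $q\ge3$ there is $\Lambda>0$ such that
\begin{equation}\label{baker}
|k\log2-j\log q|\ge(2k)^{-\Lambda}\qquad(k\ge1,\ 0\le j\le k).
\end{equation}

The first two parts of the following lemma are the observations of Terras and Everett in our setting.

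\begin{lem}\label{iterate}
Let $k\ge1$.
\begin{enumerate}
\item We have $X_k=M_k(x+R_k)$, where
$$R_k=\sum_{i<k}\frac{\frac{p_i}2+\delta\xi_i}{M_{i+1}}=\frac{U_k+\delta V_k}{q^{J_k}},\qquad
U_k=\sum_{i<k}p_i2^iq^{J_k-J_{i+1}},\qquad V_k=\sum_{i<k}\xi_i2^{i+1}q^{J_k-J_{i+1}}.$$
The numbers $U_k$ and $V_k$ are integers in $[0,(2q)^k]$.
\item Fix $\xi_0,\dots,\xi_{k-1}$. Then $(p_i)_{i<k}$ depends only on $x$ and $\delta$ modulo $2^k$. For fixed $\delta$, each vector in $\{0,1\}^k$ arises from exactly one class of $x$ modulo $2^k$, and $x\mapsto X_k$ is an affine bijection from this class onto $\Z_2$.
\item The triple $(J_k,U_k,V_k)$ determines $(p_i,\xi_i)_{i<k}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $X_{i+1}=\frac12q^{p_i}X_i+\frac12p_i+\delta\xi_i$. This step maps each class modulo $2$ affinely onto $\Z_2$ and doubles $2$-adic distances on it. Parts 1 and 2 follow by induction.

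For part 3, take two parity vectors with the same $J_k$ that first differ at the index $i$. The summands of $U_k$ with smaller index agree, those with larger index are divisible by $2^{i+1}$, and those with index $i$ differ by an odd multiple of $2^i$. So the two values of $U_k$ differ. Once the parities are known, the same argument recovers $(\xi_i)_{i<k}$ from $V_k$.
\end{proof}

We now turn to self-similar measures. Fix $Q=2^\ell$ with $\ell\ge1$, and a real number $r\ge2$.

\begin{defn}
A \textbf{ball of level $n$} is a coset of $Q^n\Z_2$. For a finite positive measure $\lambda$ on $\Z_2$, put $\lambda_{[n]}(x)=Q^n\lambda(x+Q^n\Z_2)$. Let $\|\lambda\|_n$ be the $L^r$-norm of $\lambda_{[n]}$ with respect to Haar probability measure.
\end{defn}

The quantity $\|\lambda\|_n$ is monotone and subadditive in $\lambda$, and it is at least $\lambda(\Z_2)$. It does not change under translations or under multiplication by units of $\Z_2$. Moreover, $\|\lambda\|_{n+1}\le Q\|\lambda\|_n$ and $\|\nu*\lambda\|_n\le\nu(\Z_2)\|\lambda\|_n$.

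\begin{lem}\label{glue}
Suppose that $\lambda=\sum_jc_j\lambda_j$ is a finite sum with $c_j\ge0$, where $\lambda_j$ is the image of a probability measure $\lambda_j'$ under a map $y\mapsto b_j+Q^ny$. If $\|\lambda'_j\|_{n'}\le K$ for all $j$, then $\|\lambda\|_{n+n'}\le K\|\lambda\|_n$.
\end{lem}

\begin{proof}
Let $B$ be a ball of level $n$. By Minkowski's inequality, the $L^r$-norm of $\lambda_{[n+n']}$ with respect to normalized Haar measure on $B$ is at most $KQ^n\sum_{b_j\in B}c_j=KQ^n\lambda(B)$. Take $r$-th powers and average over $B$.
\end{proof}

The next lemma allows us to replace a measure by a convolution power. The passage from $f$ to $f^{r/2}$ in its proof is the one familiar from the Stroock--Varopoulos inequality.

\begin{lem}\label{powers}
For probability measures $\nu,\mu$ on $\Z_2$ and $k\ge1$ we have
$$\left(\frac{\|\nu*\mu\|_n}{\|\mu\|_n}\right)^{rk}\le\frac{\|\nu^{*k}*\mu\|_n}{\|\mu\|_n}.$$
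\end{lem}

\begin{proof}
We work on the finite group $\Z/Q^n\Z$. Put $f=\mu_{[n]}/\|\mu\|_n$, $F=f^{r/2}$, and $t=\|\nu*f\|_{L^r}$. Then $\|F\|_{L^2}=1$. Jensen's inequality gives $(\nu*f)^{r/2}\le\nu*F$, so $\sum_\chi|\hat\nu(\chi)|^2|\hat F(\chi)|^2\ge t^r$.

Let $\rho$ be the convolution of $\nu^{*k}$ with its reflection. Since $\sum_\chi|\hat F(\chi)|^2=1$, Jensen's inequality also gives
$$t^{rk}\le\sum_\chi|\hat\nu(\chi)|^{2k}|\hat F(\chi)|^2=\iint f(x)^{r/2}f(x-y)^{r/2}\,d\rho(y)\,dx.$$
We have $(ab)^{r/2}\le\frac12(a^{r-1}b+ab^{r-1})$ for $a,b\ge0$, and $\rho$ is symmetric. Hence the right-hand side is at most $\int f^{r-1}\cdot(\rho*f)$. By H\"older's inequality, this is at most $\|\rho*f\|_{L^r}\le\|\nu^{*k}*f\|_{L^r}$.
\end{proof}

\begin{defn}
A \textbf{system} is a finite family of maps $g_i(y)=Qu_iy+b_i$, $i\in I$, with $u_i\in\Z_2^\times$ and $b_i\in\Z_2$, together with a positive probability vector on $I$. Let $i_1,i_2,\dots$ be independent with this distribution.
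\begin{enumerate}
\item The \textbf{self-similar measure} $\mu$ is the law of $\lim_ng_{i_1}\circ\dots\circ g_{i_n}(0)$.
\item Let $\mathcal G_n$ be the set of maps that are compositions of $n$ of the $g_i$. For $g\in\mathcal G_n$, write $g(y)=Q^nu(g)y+g(0)$, and put $\omega_n(g)=\Pr(g_{i_1}\circ\dots\circ g_{i_n}=g)$.
\item The system is \textbf{separated} if there is $C\in\Zp$ such that, for infinitely many $n$, any two distinct $g,g'\in\mathcal G_n$ with $u(g)=u(g')$ satisfy $g(0)\not\equiv g'(0)\bmod Q^{(C+1)n}$.
\end{enumerate}
\end{defn}

Different sequences of indices are allowed to give the same map. Writing $g\mu$ for the image of $\mu$ under $g$, we have
\begin{equation}\label{selfsimilar}
\mu=\sum_{g\in\mathcal G_n}\omega_n(g)\,g\mu .
\end{equation}
Put $N_n=\|\mu\|_n\ge1$. Lemma \ref{glue} gives $N_{n+n'}\le N_nN_{n'}$. Therefore the limit $\theta=\lim_n\frac1n\log N_n\ge0$ exists, and $N_n\ge e^{\theta n}$ for all $n$.

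\begin{lem}\label{flatten}
Suppose that $\theta>0$ and $\sigma>0$. Then there is $\epsilon>0$ such that, for all sufficiently large $n$,
$$\|\nu*u\mu\|_n\le e^{-\epsilon n}N_n$$
for every unit $u$ and every probability measure $\nu$ that gives mass at most $e^{-\sigma n}$ to each ball of level $n$.
\end{lem}

\begin{proof}
We may assume that $\sigma\le\log Q$ and, after multiplying by $u^{-1}$, that $u=1$. Put $\alpha=\sigma/(8\log Q)$. Since $\theta>0$, we can fix $D\in\Zp$ so large that
\begin{equation}\label{choiceD}
2e^{-\alpha D}\le e^{-1},\qquad2e^{-3\sigma D/4}\le e^{-1},\qquad4N_D^{1-\alpha/5}\le e^{\theta D-1}.
\end{equation}
Let $L=\lfloor n/D\rfloor$.

\smallskip
\emph{Step 1: $\nu$ branches at many levels.} Let $0\le t<L$, and let $B$ be a ball of level $tD$ with $\nu(B)>0$. Call $B$ \textbf{spread} if each of its sub-balls of level $(t+1)D$ has mass at most $(1-e^{-D})\nu(B)$. Otherwise exactly one sub-ball has larger mass, and we call it the main sub-ball. Call a point $y$ \textbf{poor} if it lies in a spread ball for fewer than $\alpha L$ values of $t$.

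Say that $y$ deviates at $t$ if its ball of level $tD$ is not spread and $y$ lies outside the main sub-ball. By successive conditioning, the points that deviate at $s$ prescribed indices have mass at most $e^{-sD}$. So the points that deviate at least $\alpha L$ times have mass at most $2^Le^{-\alpha LD}\le e^{-L}$.

Every other poor point passes to a main sub-ball at all but at most $2\alpha L$ indices. These points therefore lie in at most $2^LQ^{2\alpha LD}=2^Le^{\sigma LD/4}$ balls of level $LD$, each of mass at most $Q^De^{-\sigma LD}$. By (\ref{choiceD}),
\begin{equation}\label{poor}
\nu(\{y\mid y\text{ is poor}\})\le2Q^De^{-L}.
\end{equation}

\emph{Step 2: the choice of $k$.} Let $\chi$ be a character of $\Z/Q^{2D}\Z$ that is non-trivial on the multiples of $Q^D$. The subgroups of a cyclic $2$-group form a chain, so the kernel of $\chi$ consists of multiples of $Q^D$. Hence $|\hat\lambda(\chi)|<1$ for every probability measure $\lambda$ on this group that gives mass at most $1-e^{-D}$ to each class modulo $Q^D$. By compactness, $|\hat\lambda(\chi)|\le\zeta$ for all such $\lambda$ and $\chi$, where $\zeta<1$ depends only on $Q$ and $D$. Fix $k$ with $Q^{2D}\zeta^{\alpha k/2}\le1$.

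\smallskip
\emph{Step 3: the norm of $\nu^{*k}*\mu$.} Let $Y_1,\dots,Y_k$ have law $\nu$, and let $Y$ have law $\mu$ and be built from indices $i_1,i_2,\dots$, all independent. Put $Z=Y_1+\dots+Y_k+Y$. Let $\mathcal F_t$ be generated by $i_1,\dots,i_{tD}$ and the classes of $Y_1,\dots,Y_k$ modulo $Q^{tD}$. Call $t$ \textbf{rich} if at least $\alpha k/2$ of the $Y_j$ lie in a spread ball of level $tD$. This event belongs to $\mathcal F_t$.

On each atom of $\mathcal F_t$ we have $Z=b+Q^{tD}Z'$ with $Z'=Y_1'+\dots+Y_k'+u'Y'$. Here $b$ and the unit $u'$ are constant, the summands are conditionally independent, and $Y'$ has law $\mu$. The law of $Y'_j$ is that of $\nu$ conditioned on a ball of level $tD$ and rescaled. Thus the conditional law $\lambda'$ of $Z'$ satisfies $\|\lambda'\|_D\le N_D$. If $t$ is rich, then Step 2 and Fourier inversion give $|\lambda'_{[2D]}-\lambda'_{[D]}|\le1$ everywhere, and so $\|\lambda'\|_{2D}\le N_D+1\le2N_D$.

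Suppose that no $Y_j$ is poor. Then there are at least $\alpha kL$ pairs $(j,t)$ for which $Y_j$ lies in a spread ball of level $tD$. The indices $t$ that are not rich account for at most half this number, so at least $\alpha L/2$ indices are rich. For large $n$, there is therefore a set $S\subseteq\{0,\dots,L-2\}$ of rich indices with $\#S\ge\alpha L/5$, no two of them consecutive.

Fix a set $S$ of this shape. Let $\lambda^t$ be the law of $Z$ restricted to the event that all elements of $S$ below $t$ are rich. Lemma \ref{glue}, applied to the atoms of $\mathcal F_t$, yields
$$\|\lambda^{t+1}\|_{(t+1)D}\le N_D\|\lambda^t\|_{tD}\quad(t\notin S),\qquad
\|\lambda^{t+2}\|_{(t+2)D}\le2N_D\|\lambda^t\|_{tD}\quad(t\in S).$$
Hence $\|\lambda^L\|_{LD}\le2^{\#S}N_D^{L-\#S}$. There are at most $2^L$ sets $S$, and the event that some $Y_j$ is poor is independent of $Y$. By (\ref{poor}), (\ref{choiceD}), and $e^{\theta DL}\le N_n$, we obtain
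$$\|\nu^{*k}*\mu\|_n\le2kQ^De^{-L}N_n+Q^D4^LN_D^{(1-\alpha/5)L}\le(2k+1)Q^De^{-L}N_n.$$
By Lemma \ref{powers}, the claim holds with $\epsilon=1/(2rkD)$.
\end{proof}

We can now prove the $2$-adic form of Shmerkin's theorem.

\begin{thm}\label{frostman}
Suppose that the system is separated, that $\beta\ge0$, and that $\max_{g\in\mathcal G_n}\omega_n(g)\le Q^{-n}e^{\beta n+o(n)}$. Then
$$\max_{x\in\Z_2}\mu(x+Q^n\Z_2)\le Q^{-n}e^{\beta n+o(n)}.$$
\end{thm}

\begin{proof}
We have $\max\mu_{[n]}\le Q^{n/r}N_n$, and $r$ may be taken arbitrarily large. So it suffices to prove $\theta\le\beta$ for each $r\ge2$. Assume instead that $\beta<\beta'<\theta$. Let $C$ be as in the definition of separation, and let $n$ be one of the infinitely many integers provided there.

Partition $\mathcal G_n$ into classes according to $u(g)$ and the residue of $g(0)$ modulo $Q^n$. Call a class light if its total weight is at most $Q^{-n}e^{\beta'n}$, and heavy otherwise. This splits the sum (\ref{selfsimilar}) as $\mu=\mu_{\rm light}+\mu_{\rm heavy}$.

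The unit $u(g)$ takes at most $(n+1)^{\#I}$ values, so $\|\mu_{\rm light}\|_n\le(n+1)^{\#I}e^{\beta'n}$. By Lemma \ref{glue},
$$\|\mu_{\rm light}\|_{(C+1)n}\le(n+1)^{\#I}e^{\beta'n}N_{Cn}.$$

Now consider a heavy class with total weight $w$, unit $u$, and residue $b$. Its contribution to $\mu$ is $w$ times the image of $\nu*u\mu$ under $y\mapsto b+Q^ny$, where $\nu$ gives mass $\omega_n(g)/w$ to the point $(g(0)-b)/Q^n$ for each $g$ in the class. By separation, these points lie in distinct balls of level $Cn$. Each has mass at most $e^{-(\beta'-\beta)n/2}$ if $n$ is large. Lemma \ref{flatten} with $\sigma=(\beta'-\beta)/(2C)$ and Lemma \ref{glue} give
$$\|\mu_{\rm heavy}\|_{(C+1)n}\le e^{-\epsilon Cn}N_{Cn}N_n.$$

Add the two bounds, take logarithms, divide by $n$, and let $n\to\infty$. We obtain
$$(C+1)\theta\le C\theta+\max(\beta',\theta-\epsilon C),$$
which is a contradiction.
\end{proof}

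We return to the random orbit. Let $\pi$ be a positive probability vector on $\Z/Q\Z$, viewed also as a function on $\Z_2$. For $s\in\Z/Q\Z$ and $e\in\{0,1\}^\ell$, consider the map $x\mapsto X_\ell$ on the class $s$, with $(\xi_i)_{i<\ell}=e$. Let $g_{s,e}$ be its inverse, and give it the probability $\pi(s)\Pr((\xi_i)_{i<\ell}=e)$. By Lemma \ref{iterate}, this defines a system, which we call the \textbf{system of $\pi$}.

\begin{lem}\label{dictionary}
For every $\delta\in\Z_2$ the system of $\pi$ is separated, and its self-similar measure satisfies
\begin{equation}\label{moment}
\mu(x+Q^n\Z_2)=\E_x\prod_{i<n}\pi(X_{i\ell}).
\end{equation}
If $\delta$ is irrational, then distinct sequences of $n$ indices give distinct maps.
\end{lem}

\begin{proof}
Put $k=\ell n$. Given indices $(s_i,e_i)_{i<n}$, let $(\xi_i)_{i<k}$ be the concatenation of the $e_i$. The corresponding composition is the inverse of $x\mapsto X_k$ on the set of those $x$ for which $X_{i\ell}\equiv s_i\bmod Q$ for all $i<n$. This set is a ball of level $n$. For given $x$ and $(e_i)$, exactly one sequence $(s_i)$ puts $x$ into that ball. So (\ref{moment}) follows from (\ref{selfsimilar}).

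By Lemma \ref{iterate}, the composition is the map
$$y\mapsto q^{-J_k}(2^ky-U_k-\delta V_k).$$
If $\delta$ is irrational, this map determines $(J_k,U_k,V_k)$, and hence the $e_i$. Its image then determines the $s_i$.

It remains to prove separation. Put $H=(2q)^\ell$, and choose $C$ with $Q^{C+1}\ge H^3$. If separation fails for this $C$, then for every large $n$ there are integers $a_n,b_n$ of absolute value at most $H^n$ with
$$0\ne a_n+b_n\delta\equiv0\bmod Q^{(C+1)n}.$$
The integer $a_nb_{n+1}-a_{n+1}b_n$ is divisible by $Q^{(C+1)n}\ge H^{3n}$ and has absolute value at most $2H^{2n+1}$. So it vanishes for large $n$. Hence, from some point on, $(a_n,b_n)=c_n(a,b)$ for a fixed primitive vector $(a,b)$ and integers $0<|c_n|\le H^n$. Then $|a+b\delta|_2\le H^{-2n}$ for all large $n$, so $a+b\delta=0$. This contradicts $a_n+b_n\delta\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
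Stationary measures exist, because $\Z_2$ is compact and $\T_q$ is continuous. Let $\nu$ be one of them, and let $\ell\ge1$. Every $\pi$ close enough to the uniform vector satisfies
$$\max_s\pi(s)\cdot\max(\eta,1-\eta)^\ell\le Q^{-1}.$$
For such $\pi$, Lemma \ref{dictionary} gives $\omega_n(g)\le Q^{-n}$ for all $g\in\mathcal G_n$. By Theorem \ref{frostman} with $\beta=0$ and by (\ref{moment}),
$$\max_{x\in\Z_2}\E_x\prod_{i<n}Q\pi(X_{i\ell})\le e^{o(n)}.$$
Start the chain with law $\nu$ and apply Jensen's inequality. This gives $n\sum_s\nu(s+Q\Z_2)\log(Q\pi(s))\le o(n)$, so the sum over $s$ is at most $0$. As a function of $\pi$, this sum therefore has a local maximum at the uniform vector. Differentiating there shows that all the numbers $\nu(s+Q\Z_2)$ are equal. Since $\ell$ was arbitrary, $\nu$ is Haar measure.
\end{proof}

Next we turn information about stationary measures into bounds that hold for all starting points.

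\begin{lem}\label{horizon}
Let $\gamma>0$.
\begin{enumerate}
\item Suppose that $a\le\nu(1+2\Z_2)\le b$ for every stationary $\nu$. Then there is $h\ge1$ such that $a-\gamma\le\frac1h\E_xJ_h\le b+\gamma$ for all $x\in\Z_2$.
\item Suppose that $a\le\frac1h\E_xJ_h\le b$ for some $h\ge1$ and all $x\in\Z_2$. Then there are $C,c>0$ such that, for all $x\in\Z_2$ and $k,l\ge0$,
$$\Pr_x\big(J_{l+k}-J_l\notin[(a-\gamma)k,(b+\gamma)k]\big)\le Ce^{-ck}.$$
\end{enumerate}
\end{lem}

\begin{proof}
If part 1 fails, choose for each $h$ a point $x_h$ that violates the inequality, and average the laws of $X_0,\dots,X_{h-1}$ under $\Pr_{x_h}$. Any weak limit point $\nu$ of these averages is stationary. Since $1+2\Z_2$ is open and closed, $\nu(1+2\Z_2)\notin[a,b]$, a contradiction.

For part 2 we may take $l=0$ by the Markov property. Apply (\ref{azuma}), with $\frac\gamma2$ in place of $\gamma$, to the variables $W_i=\frac1h(J_{ih}-J_{(i-1)h})$ for $i\le k/h$, and also to $1-W_i$. The fewer than $h$ remaining steps are negligible for large $k$.
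\end{proof}

\begin{defn}
Let $\mathcal U_{q,\eta}$ be the set of all $\delta\in\Z_2$ for which there is $h\ge1$ such that $|\E_xJ_h-\frac h2|\le\frac h{50}$ for all $x\in\Z_2$. Put $\mathcal D_{q,\eta}=\mathcal U_{q,\eta}\cap\Zp$.
\end{defn}

\begin{lem}\label{goodshifts}
The set $\mathcal U_{q,\eta}$ is open and contains $\Z_2\setminus\Q$, and $\mathcal D_{q,\eta}$ has natural density $1$. For each $\delta\in\mathcal U_{q,\eta}$ there are $C,c>0$ such that
\begin{equation}\label{LD}
\Pr_x\big(J_{l+k}-J_l\notin[0.45k,0.55k]\big)\le Ce^{-ck}\qquad(x\in\Z_2,\ k,l\ge0).
\end{equation}
\end{lem}

\begin{proof}
The set is open because $J_h$ depends only on $\delta$ modulo $2^h$. It contains the irrational numbers by Theorem \ref{rigidity} and Lemma \ref{horizon}, so it has Haar measure $1$. Hence it contains finite unions of residue classes whose density is arbitrarily close to $1$. The bound (\ref{LD}) is part 2 of Lemma \ref{horizon}.
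\end{proof}

The $2$-adic number $\sum_i2^{i^2}$ is irrational, as its expansion is not eventually periodic. This justifies the example given after Theorem \ref{main}. We will use (\ref{LD}) together with the inequalities
\begin{equation}\label{numbers}
0.55\log3-\log2<-0.08,\qquad0.45\log5-\log2>0.03 .
\end{equation}

Two more lemmas connect the random orbit with the map $\F$.

\begin{lem}\label{coupling}
Let $\delta=d\in\Zp$ and $x=m\in\Zp$. Stop each of the sequences $(\F^k(m))_k$ and $(X_k)_k$ at the first term that equals an earlier one, if there is such a term. Then the stopped sequences have the same law.
\end{lem}

\begin{proof}
Let $y_0=m,y_1,\dots,y_{k-1}$ be distinct, with $y_{i+1}=\T_q(y_i)+de_i$ and $e_i\in\{0,1\}$ for $i<k$. The first sequence begins with $y_0,\dots,y_k$ if and only if $\one_A(y_i)=e_i$ for all $i<k$. The second does so if and only if $\xi_i=e_i$ for all $i<k$. These events have the same probability.
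\end{proof}

\begin{lem}\label{nocycle}
Let $k\ge1$ and $\epsilon>0$. Suppose that $y_0,\dots,y_k\in\Zp$ satisfy $0\le y_{i+1}-\T_q(y_i)\le\epsilon y_i-1$ for $i<k$, and that $j$ of the numbers $y_0,\dots,y_{k-1}$ are odd. Then
$$q^j2^{-k}\le\frac{y_k}{y_0}\le q^j2^{-k}e^{2\epsilon k}.$$
If $y_k=y_0$, then $\epsilon\ge(2k)^{-\Lambda-1}$.
\end{lem}

\begin{proof}
Each quotient $y_{i+1}/y_i$ equals $\frac12$ or $\frac q2$, according to the parity of $y_i$, times a factor in $[1,1+2\epsilon]$. This gives the first claim. If $y_k=y_0$, then $0\le k\log2-j\log q\le2\epsilon k$, and (\ref{baker}) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\delta=d\in\mathcal D_{3,\eta}$, let $c$ be as in (\ref{LD}), and put $K=\max(10,\frac2c)$. Let $m$ be large, and put $k_0=\lceil K\log m\rceil$. With probability $1-O(m^{-2})$, the random orbit of $m$ satisfies $J_{k_0}\le0.55k_0$, and hence $M_{k_0}\le m^{-0.8}$ by (\ref{numbers}).

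On this event there is $k\le k_0$ with $X_k<\sqrt m$. Otherwise, Lemma \ref{nocycle} with $\epsilon=(d+1)/\sqrt m$ would give $X_{k_0}\le2m^{0.2}<\sqrt m$. If $k$ is the least such index, then $X_0,\dots,X_k$ are distinct, by the second part of the same lemma.

By Lemma \ref{coupling}, the $\F$-orbit of $m$ falls below $\sqrt m$ within $k_0$ steps with probability $1-O(m^{-2})$. By the Borel--Cantelli lemma, there is almost surely an $m_0\ge3$ such that this happens for every $m>m_0$. Applying this repeatedly, we see that the orbit of any $m$ enters $[1,m_0]$ within
$$\sum_{i\ge0}(K+1)2^{-i}\log m=2(K+1)\log m$$
steps. Thus every orbit visits $[1,m_0]$ infinitely often and is eventually periodic, and every cycle meets $[1,m_0]$. In particular, there are finitely many cycles, and $\tau(m)\le2(K+1)\log m+\max_{m'\le m_0}\tau(m')$.
\end{proof}

\section{Stopping Times, Divergence and Further Applications}

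We start with the average total stopping time. For an integer shift, (\ref{LD}) locates the frequency of odd steps only approximately. To get the exact constant, we also average over the starting value. As in \cite{Inselmann}, we use that an iterate differs little from its multiplicative approximation, so that few starting values can lead into a sparse set.

\begin{proof}[Proof of Theorem \ref{average}]
Put $\kappa=2(\log\frac43)^{-1}$, and fix $0<\epsilon<\frac1{100}$. Let $n$ be large, $x=2^n$, and $s=\lfloor\epsilon n\rfloor$. Let $X_0$ be uniformly distributed on the integers in $[x,2x)$, independently of the $\xi_i$. We claim that
\begin{equation}\label{window}
\Pr\Big(M_kx\ge x^{2\epsilon}\text{ and }\big|J_{k+s}-J_k-\tfrac s2\big|>\epsilon s\Big)\le e^{-c'n}\qquad(0\le k\le10n),
\end{equation}
where $c'>0$ does not depend on $k$ or $n$.

Put $\gamma=\epsilon^3$, and let $E$ be the event that $M_k/M_l\le x^\gamma$ for all $l\le k$. If this inequality fails for some $l$, then $k-l\ge\gamma n$ and $J_k-J_l>0.55(k-l)$. By (\ref{LD}), the complement of $E$ has probability $O(e^{-c\gamma n})$. On $E$ we have $M_k\le x^\gamma$ and, by Lemma \ref{iterate},
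$$0\le X_k-M_kX_0\le W,\qquad\text{where }W=10n(d+1)x^\gamma .$$

Fix all the $\xi_i$, and fix one of the at most $k+1$ values $M$ of $M_k$ with $x^{2\epsilon-1}\le M\le x^\gamma$. Consider the starting values for which $E$ holds and $M_k=M$. For these, $X_k$ lies in $[Mx,3Mx]$, and each value of $X_k$ comes from at most $W/M+1\le2W/M$ of them.

Since $2^s\le Mx$, the integers in $[Mx,3Mx]$ can be covered by blocks of $2^s$ consecutive integers with total size at most $5Mx$. By part 2 of Lemma \ref{iterate} and by (\ref{azuma}), a proportion of at most $2e^{-2\epsilon^2s}$ of the values of $X_k$ in each block gives $|J_{k+s}-J_k-\frac s2|>\epsilon s$. Hence the probability in (\ref{window}) is at most
$$O(e^{-c\gamma n})+20(k+1)We^{-2\epsilon^2s},$$
which proves the claim.

Now suppose that none of the events in (\ref{window}) occurs, and let $k^*$ be the least multiple of $s$ with $M_{k^*}x<x^{2\epsilon}$. Each block of $s$ steps before $k^*$ changes $\log M_k$ by $-s/\kappa$, up to an error of at most $\epsilon s\log3$. Thus $k^*\le10n$, and
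\begin{equation}\label{kstar}
|k^*-\kappa\log x|\le C_0\epsilon\log x
\end{equation}
for an absolute constant $C_0$. For $k\le k^*$ we have $X_k\ge M_kx\ge2^{-s}x^{2\epsilon}\ge x^\epsilon$. By Lemma \ref{nocycle}, the values $X_0,\dots,X_{k^*}$ are distinct and $X_{k^*}\le3x^{2\epsilon}$.

Call $m\in[x,2x)$ regular if $x^\epsilon\le\F^{k^*}(m)\le3x^{2\epsilon}$ for some $k^*$ that satisfies (\ref{kstar}). By Lemma \ref{coupling}, the expected proportion of irregular $m$ in $[2^n,2^{n+1})$ is summable in $n$. So almost surely the irregular integers have natural density $0$. By Theorem \ref{main}, they do not contribute to the limit.

If $m$ is regular and large, then $\F^{k^*}(m)$ lies on none of the finitely many cycles. Using Theorem \ref{main} again, we get
$$\tau(m)=k^*+\tau(\F^{k^*}(m))=(\kappa+O(\epsilon))\log m,$$
where the implied constant does not depend on $\epsilon$. Letting $\epsilon\to0$ along a sequence completes the proof.
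\end{proof}

For $q\ge5$, repeated values have to be excluded at all times, and not only during $O(\log m)$ steps.

\begin{proof}[Proof of Theorem \ref{divergence}]
Let $\delta=d\in\mathcal D_{q,\eta}$, let $c\le1$ be as in (\ref{LD}), and put $K=\frac3c$. Consider the random orbit of a large $m$. Let $G$ be the event that $J_{l+k}-J_l\ge0.45k$ for all $l\ge0$ and all $k\ge K\log(m+l)$. Its complement has probability $O(\sum_l(m+l)^{-3})=O(m^{-2})$. On $G$ we have, by (\ref{numbers}),
\begin{equation}\label{growth}
X_{l+k}\ge e^{0.03k}X_l\qquad(l\ge0,\ k\ge K\log(m+l)).
\end{equation}

Let $k_1\le\infty$ be the first index with $X_{k_1}<\sqrt m$. On $G$ we have $X_k\ge\frac12\sqrt{m+k}$ for all $k<k_1$. For $k\le m$ this is clear, and for $k>m$ it follows from (\ref{growth}) with $l=0$. Suppose that $X_l=X_{l+k}$ with $l<l+k<k_1$. Then $k<K\log(m+l)$ by (\ref{growth}), and Lemma \ref{nocycle} gives
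$$\frac{2(d+1)}{\sqrt{m+l}}\ge(2K\log(m+l))^{-\Lambda-1}.$$
This is false for large $m$. So on $G$ no value repeats before time $k_1$.

By Lemma \ref{coupling} and the Borel--Cantelli lemma, almost surely every sufficiently large $m$ has one of two properties: its $\F$-orbit falls below $\sqrt m$, or $\F^k(m)\ge e^{0.03k}m$ for all $k\ge K\log m$. The least element of a cycle has neither property, which proves part 3. An unbounded orbit tends to infinity. It therefore contains arbitrarily large $m$ that are smaller than all later terms, and these have the second property. This proves part 2.

If $k_1<\infty$, then $M_{k_1}<m^{-1/2}$. This forces $k_1>\frac12\log_2m$ and $J_{k_1}<0.45k_1$, which by (\ref{LD}) has probability $O(m^{-c/2})$. Hence the $\F$-orbit of $m$ is bounded with probability $O(m^{-c/2})$. The sum of $m^{-1+c/4}$ over all $m$ with bounded orbit thus has finite expectation, and it is almost surely finite. This proves part 1, with $\frac c4$ in place of $c$.
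\end{proof}

\begin{proof}[Proof of Theorem \ref{densityzero}]
Let $\delta$ be the $2$-adic limit of $d(m)$. For each $t\ge1$ there is $h_t$ such that the chain of Definition \ref{chain} satisfies
\begin{equation}\label{uniformeta}
\E_xJ_{h_t}\le0.52h_t\qquad\text{for all }x\in\Z_2\text{ and all constant }\eta\in[2^{-t-1},2^{-t}].
\end{equation}
Indeed, for each $\eta$ some $h$ works with $0.51$, by Theorem \ref{rigidity} and Lemma \ref{horizon}. By continuity, it works with $0.52$ in a neighbourhood of $\eta$, and by the Markov property so do its multiples. We take a common multiple over a finite cover.

Let $\eta(m)$ be a non-increasing, continuous, piecewise linear function of $\log\log\log m$, equal to $\frac12$ for small $m$, that takes the values $2^{-t}$ at a rapidly increasing sequence of points. Given $m$, define $t$ by $2^{-t-1}<\eta(m)\le2^{-t}$, and put $h=h_t$. For large $m$ and $\sqrt m\le y\le e^{(\log m)^3}$, the triple logarithms of $y$ and $m$ differ by at most $2$. So if the sequence of points increases fast enough, then for all large $m$ and all such $y$,
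$$h\le\log\log m,\qquad d(y)\equiv\delta\bmod2^h,\qquad|\eta(y)-\eta(m)|\le\frac1{100h}.$$

Consider the Markov chain that starts at $m$ and moves from $y$ to $\T(y)+d(y)$ with probability $\eta(y)$, and to $\T(y)$ otherwise. Lemma \ref{coupling} holds for this chain with the same proof. We only follow the chain until it falls below $\sqrt m$, so we may redefine $d(y)=d(m)$ and $\eta(y)=\eta(m)$ for $y<\sqrt m$. During the first $k_0=h\lceil2500\log m\rceil$ steps, the chain stays below $3^{k_0}m\le e^{(\log m)^3}$.

Given the past, the choices in a block of $h$ steps can be coupled with independent choices of probability $\eta(m)$, so that they all agree with probability at least $0.99$. If they agree, then the parities in the block are those of the chain with constant shift $\delta$, because all shifts are congruent to $\delta$ modulo $2^h$. By (\ref{uniformeta}), the conditional expectation of the number of odd steps in the block is at most $0.53h$. By (\ref{azuma}), the probability of more than $0.55k_0$ odd steps in total is at most $m^{-2}$.

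The rest is as in the proof of Theorem \ref{main}, using $k_0\le(\log m)^2$ and Lemma \ref{nocycle} with $\epsilon=2m^{-1/4}$. Finally, $A$ has density $0$ by the strong law of large numbers.
\end{proof}

For an integer shift, different choices of the $\xi_i$ can produce the same affine map, and so the proof of Theorem \ref{rigidity} breaks down. The next lemma shows that this happens only to a limited extent for maps that expand. The reason is that $R_k$ is non-decreasing, so an orbit that overshoots a prescribed value cannot come back to it.

\begin{lem}\label{overshoot}
Suppose that $q=3$, that $\delta=d\in\Zp$ is odd, and that $v>0$. Then there is $c>0$ such that
$$\Pr_x(M_n=M\text{ and }R_n=R)\le e^{-cn}$$
for all sufficiently large $n$, all $x\in\Z_2$, and all $M,R\in\Q$ with $M\ge e^{vn}$.
\end{lem}

\begin{proof}
Let $E$ be the event in question. Consider the real numbers $Y_k=M_k(R-R_k)$. The value $Y_k$ is determined by $x$ and $\xi_0,\dots,\xi_{k-1}$, and
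$$Y_{k+1}=\frac{M_{k+1}}{M_k}Y_k-\frac{p_k}2-d\xi_k.$$
On $E$ we have $Y_k\ge0$ for all $k\le n$, and $Y_n=0$.

Choose $K$ with $1-3d/K\ge e^{-v/2}$, and put $\Delta_k=\log\max(Y_{k+1},K)-\log\max(Y_k,K)$. If $Y_k>K$, then $\Delta_k\ge\log(M_{k+1}/M_k)-\frac v2$. If $Y_k\le K$, then $\Delta_k\ge0\ge\log(M_{k+1}/M_k)-1$. On $E$ we have $\sum_{k<n}\Delta_k\le0$ and $\log M_n\ge vn$. Hence $Y_k\le K$ for at least $\frac{vn}2$ indices $k<n$.

Fix $s$ with $2^s>\frac32K$, and suppose that $Y_k\le K$. Since $d$ is odd, there is a choice of $\xi_k,\dots,\xi_{k+s-1}$ that makes $X_{k+1},\dots,X_{k+s}$ even. If also $\xi_{k+s}=1$, then $Y_{k+s+1}\le2^{-s}\frac32K-d<0$. Given the past, this happens with probability at least $\eta_0=\min(\eta,1-\eta)^{s+1}$.

Start such a trial whenever $Y_k\le K$ and no earlier trial is still running. On $E$, at least $\frac{vn}{2s+2}-1$ trials are completed by time $n$, and all of them fail. So $\Pr_x(E)\le(1-\eta_0)^{\frac{vn}{2s+2}-1}$.
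\end{proof}

\begin{proof}[Proof of Theorem \ref{everyd}]
Let $v>0$, let $c$ be given by Lemma \ref{overshoot}, and put $t=\min(c,1)$. Take $\ell=1$ and
$$\pi(s)=\frac{(3^s/2)^t}{2z}\quad(s=0,1),\qquad\text{where }z=\frac{(1/2)^t+(3/2)^t}2\le1 .$$
Let $g(y)=y/M-R$ be a map in $\mathcal G_n$ for the system of $\pi$, and let $x\in g(\Z_2)$. The sequences of indices that give $g$ correspond to the choices of $(\xi_i)_{i<n}$ for which the random orbit of $x$ has $M_n=M$ and $R_n=R$. Thus, for large $n$,
$$2^n\omega_n(g)=z^{-n}M^t\,\Pr_x(M_n=M\text{ and }R_n=R)\le z^{-n}e^{tvn}.$$
The inequality is trivial if $M<e^{vn}$. Otherwise it follows from Lemma \ref{overshoot} and $M\le e^n$.

Theorem \ref{frostman} with $\beta=tv-\log z$, together with (\ref{moment}), gives $\max_x\E_xM_n^t\le e^{tvn+o(n)}$. By Jensen's inequality, every stationary $\nu$ satisfies $\nu(1+2\Z_2)\log3-\log2\le v$. Since $v$ was arbitrary,
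\begin{equation}\label{critical}
\nu(1+2\Z_2)\le\frac{\log2}{\log3}.
\end{equation}

Fix $v>0$ again, and let $m\in\Zp$. By (\ref{critical}) and Lemma \ref{horizon}, the probability that $M_k/M_l>e^{v(k-l)}$ is exponentially small in $k-l$. Also, $M_k/M_l\le e^{vk}$ holds trivially if $k-l\le vk$. By the Borel--Cantelli lemma, almost surely $\max_{l\le k}M_k/M_l\le e^{vk}$ for all large $k$. Lemma \ref{iterate} then gives $X_k\le(m+(d+1)k)e^{vk}$.

So $\frac1k\log X_k\to0$ almost surely. By Lemma \ref{coupling}, the $\F$-orbit of $m$ almost surely has the same property, unless it repeats a value, in which case it is bounded. There are only countably many $m$, and the theorem follows.
\end{proof}

Finally, we show that irrationality is necessary in Theorem \ref{rigidity}.

\begin{prop}\label{rational}
Suppose that $q=3$, $0<\eta<1$, and $\delta\in\Z_2\cap\Q$. Then there is a stationary measure other than Haar measure.
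\end{prop}

\begin{proof}
Suppose not. Then $\delta\in\mathcal U_{3,\eta}$ by Lemma \ref{horizon}, so (\ref{LD}) holds. Let $b$ be the denominator of $\delta$. The random orbit of $0$ stays in $\frac1b\Z$, and its real absolute value satisfies $|X_k|\le(1+|\delta|)\sum_{j<k}M_k/M_{k-j}$.

By (\ref{LD}) and (\ref{numbers}), with probability $1-O(e^{-cK})$ we have $M_k/M_{k-j}\le e^{-0.08j}$ for all $K\le j<k$. The remaining terms are at most $(\frac32)^K$. Hence the laws of the $X_k$ are tight on the discrete set $\frac1b\Z$. A limit point of their averages is a stationary measure carried by a countable set, which is a contradiction.
\end{proof}

\begin{rem}
We do not know whether Theorem \ref{main} holds for $d=1$ and every $\eta$. By (\ref{critical}), the only obstacle is a possible stationary measure whose frequency of odd steps is exactly $\frac{\log2}{\log3}$. If there is none, then by compactness all these frequencies are bounded by a smaller constant, and the proof of Theorem \ref{main} goes through with $0.55$ replaced by a suitable number below $\frac{\log2}{\log3}$.
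\end{rem}

\end{document}
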